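\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scrip}{\mathscr{I}^{+}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Op}{\operatorname{Op}}

\title{Exact asymptotically flat solutions beyond General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic flatness beyond General Relativity is usually tested by inserting a $1/r$ ansatz into the field equations and comparing the first few orders. Maibach recently did so for scalar--vector--tensor (SVT) gravity. Such a test does not show that solutions with the assumed falloffs exist. In this work we construct them. We treat every covariant Lagrangian for a metric and any number of scalars and Abelian vectors that is smooth at the vacuum and has positive kinetic terms. If the field equations are of second order and there is no tachyon, we prove that radiation data of any size, vanishing at late retarded times, are attained by an exact solution with a smooth and complete future null infinity if and only if four algebraic conditions involving the scalar potential hold. For field equations of higher order, the same conditions are necessary and sufficient for a logarithm-free Bondi--Sachs series to all orders. In SVT theory the criterion revises the known constraint table. Mass terms and cubic potentials forbid scalar radiation at null infinity but do not obstruct asymptotic flatness, and a conformal rescaling restores the standard falloffs for every coupling $G_4(\Phi,X)$.
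\end{abstract}

\section{Introduction}
\label{sec:intro}

The Bondi mass, the memory effect and the Bondi--Metzner--Sachs (BMS) group are defined for spacetimes that approach Minkowski space in a specific way at future null infinity $\scrip$ \cite{Bondi,Sachs,FN}. Before using them to compare General Relativity (GR) with another theory, one would like to know that the other theory has radiating solutions of this kind, and which waveforms those solutions can carry.

The first orders of the Bondi--Sachs expansion are known for Brans--Dicke theory \cite{HouZhu,Tahura}, dynamical Chern--Simons gravity \cite{HouCS} and scalar--Gauss--Bonnet gravity \cite{MRT}. Maibach and Zosso derived flux laws for luminal Horndeski theory and conjectured their form for the full massless theory \cite{MZ}. The broadest analysis is that of Maibach \cite{Maibach}, who considered the scalar--vector--tensor (SVT) class of \cite{Heisenberg,HYZ}. He assumed the Bondi--Sachs falloffs, estimated the effective stress-energy of each operator, and obtained a table of conditions on the coupling functionals. That is a self-consistency check at finite order. It leaves open whether the expansion continues, and whether any solution has it.

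In GR, solutions with prescribed data at null infinity are obtained from the conformal field equations \cite{Kannar,ChruscielPaetz} or by evolving backwards from infinity \cite{DHR}. Neither construction carries over directly. Horndeski's equations \cite{Horndeski} are not quasilinear, their characteristics differ from the light cones, and in harmonic gauge they are generically not strongly hyperbolic \cite{PapalloReall}. Kov\'acs and Reall overcame the last difficulty with a modified harmonic gauge \cite{KR}, see also \cite{DaviesReall,Yao}. Their result is local in time. To our knowledge, no existence theorem for radiating solutions that reach $\scrip$ has been available for general Horndeski theory.

The present work proves such a theorem, with conditions that are both necessary and sufficient. The argument has two stages. In Sec.~\ref{sec:formal} we solve the field equations of a general Lagrangian to all orders in $1/r$ (Result~I). The tool is a boosted null frame in which every derivative gains a factor $r^{-1/2}$, so that one inequality replaces the operator-by-operator scan. Up to an overall factor, this frame consists of the edge vector fields that Hintz and Vasy use for wave equations near null infinity \cite{HintzVasy}. In Sec.~\ref{sec:exact} we correct the series to an exact solution whenever the field equations are of second order (Result~II). There we combine the gauge of \cite{KR} with the method of solving backwards from an approximate solution \cite{DHR,LindbladSchlue}. Sec.~\ref{sec:svt} specializes to SVT theory and compares with \cite{Maibach}. The linearized computations are collected in App.~\ref{app:model} and the hyperbolic estimates in App.~\ref{app:hyp}.

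\section{Bondi--Sachs solution with a general Lagrangian}
\label{sec:formal}

\subsection{Field equations and asymptotic expansion}
\label{sec:setup}

The fields are a metric, $n_s$ scalars $\phi^i$ and $n_v$ Abelian vectors $A^I$ with field strengths $F^I=\dd A^I$. We place the candidate vacuum at $\phi=0$. We call the following tensors \emph{factors} and assign each a \emph{degree},
\be
\deg\nabla^k\phi=k,\qquad \deg\nabla^kF=k+1,\qquad \deg\nabla^k\mathrm{Riem}=k+2\qquad(k\ge0).
\ee
The Lagrangian is any scalar built covariantly from the metric, the volume form and finitely many factors, and smooth near the point where all factors vanish.

Expand it at fixed $\phi$ in the remaining factors. Up to degree two, the curvature occurs only in a term $f(\phi)R$. We assume $f(0)>0$, normalize $f(0)=1$, and replace the original metric $g^{\rm J}$ by $g=f(\phi)g^{\rm J}$. This substitution preserves degrees and the order of the field equations. Up to a total derivative, the Lagrangian becomes
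\be
\label{eq:L}
L=R-\tfrac12k_{ij}(\phi)\nabla_a\phi^i\nabla^a\phi^j-V(\phi)-\tfrac14e_{IJ}(\phi)F^I_{ab}F^{Jab}+\theta_{IJ}(\phi)F^I_{ab}\tilde F^{Jab}+L_{\rm h},
\ee
where $L_{\rm h}$ starts at degree three and is otherwise arbitrary. We assume that $k(0)$ and $e(0)$ are positive definite and make them the identity by a linear change of fields. These are the standing assumptions of the paper. We write
\be
\mu=V''(0),\qquad \lambda=V'''(0),\qquad \Pi=\text{orthogonal projector onto }\ker\mu ,
\ee
and regard $\lambda(\cdot,\cdot)$ as a bilinear map with values in $\mathbb R^{n_s}$.

The variation of the action is $\int\sqrt{-g}\,(-\mathcal E^{ab}\delta g_{ab}+\mathcal J^a\cdot\delta A_a+\mathcal S\cdot\delta\phi)$, with
\be
\label{eq:E}
E:=(\mathcal E_{ab},\,\mathcal J_b,\,\mathcal S)=\big(G_{ab}+\tfrac12Vg_{ab},\ \nabla^aF_{ab},\ \Box\phi-V'\big)+\mathcal N .
\ee
Variation and integration by parts do not lower the degree. By Taylor's theorem, $\mathcal N$ is therefore a finite sum of terms, each a smooth function times a monomial with $\ell$ factors and total degree $d$, where
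\be
\label{eq:ld}
d=2,\ \ell\ge2\qquad\text{or}\qquad d\ge3,\ \ell\ge1 .
\ee
Diffeomorphism and gauge invariance give the off-shell identities
\be
\label{eq:noether}
2\nabla^a\mathcal E_{ab}=-\mathcal J^a\cdot F_{ba}-\mathcal S\cdot\nabla_b\phi,\qquad \nabla^a\mathcal J_a=0 .
\ee

We use the radial gauge $A_r=0$ and the Bondi gauge
\be
\label{eq:metric}
g=-(1-W)e^{2\beta}\dd u^2-2e^{2\beta}\dd u\,\dd r+r^2h_{AB}(\dd x^A-U^A\dd u)(\dd x^B-U^B\dd u).
\ee
Here $h=q\exp\gamma$, with $q$ the unit-sphere metric and $\gamma$ symmetric and trace-free, so that $\det h=\det q$. A \emph{Bondi--Sachs solution} is a solution of this form on a region $r>r_0(u)$, $u\in\mathbb R$, for which
\be
\label{eq:smooth}
r^2\beta,\quad rW,\quad r^2U^A,\quad r\gamma_{AB},\quad rA_u,\quad A_A,\quad r\phi
\ee
are smooth functions of $(u,1/r,x^A)$ up to $1/r=0$. The metric $r^{-2}g$ then extends smoothly to $\scrip=\mathbb R\times S^2$, whose generators are complete. A \emph{formal} solution is a set of power series in $1/r$ for the quantities \eqref{eq:smooth} that solves $E=0$ to all orders. The \emph{radiation data} are
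\be
c_{AB}=\lim r\gamma_{AB},\qquad a_A=\lim A_A,\qquad \phi_1=\lim r\phi ,
\ee
and the mass aspect is $M=\frac12\lim rW$. A dot denotes $\partial_u$.

\subsection{Power counting in a boosted frame}
\label{sec:count}

In an inertial frame $\partial_r$ improves the decay of a field while $\partial_u$ does not, so the order of an operator depends on how its indices are contracted. A boost by $\sqrt r$ removes this asymmetry. With $m_A$ a local orthonormal frame on the unit sphere, set
\be
e_+=r^{1/2}\partial_r,\qquad e_-=r^{-1/2}\partial_u,\qquad e_{\hat A}=r^{-1}m_A .
\ee
The Minkowski metric $\eta=-\dd u^2-2\dd u\,\dd r+r^2q$ has the non-zero components $\eta_{+-}=-1$, $\eta_{--}=-1/r$ and $\eta_{\hat A\hat B}=\delta_{AB}$. It stays non-degenerate as $r\to\infty$.

A function is in $\Oo_s$ if it and all its derivatives along $r\partial_r$, $\partial_u$ and $m_A$ are $\Oo(r^{-s})$, locally uniformly in $u$. A tensor is in $\Oo_s$ if its components in the boosted frame are. Each frame vector maps $\Oo_s$ to $\Oo_{s+1/2}$. The non-zero commutators are
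\be
[e_+,e_-]=-\tfrac12r^{-1/2}e_-,\qquad [e_+,e_{\hat A}]=-r^{-1/2}e_{\hat A},\qquad [e_{\hat A},e_{\hat B}]\in\Oo_1 .
\ee
By Koszul's formula the connection coefficients of $\eta$ lie in $\Oo_{1/2}$. Hence the flat covariant derivative $\mathring\nabla$ maps tensors in $\Oo_s$ to tensors in $\Oo_{s+1/2}$.

Let $\psi=(g-\eta,A,\phi)$ and suppose $\psi\in\Oo_1$. This holds for the fields \eqref{eq:metric}--\eqref{eq:smooth}. The difference $\mathcal C$ of the connections of $g$ and $\eta$ is in $\Oo_{3/2}$, so $\mathrm{Riem}\sim\mathring\nabla\mathcal C+\mathcal C\mathcal C$ is in $\Oo_2$. By induction, a factor of degree $d$ is in $\Oo_{1+d/2}$. If $\psi$ changes by $\delta\psi\in\Oo_s$ with $s\ge1$, the factor changes by an element of $\Oo_{s+d/2}$, which equals its flat linearization modulo $\Oo_{s+1+d/2}$. By covariance we may evaluate $\mathcal N$ in the boosted frame. We conclude that
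\be
\label{eq:rule}
\text{a term with $\ell$ factors and degree $d$ lies in }\Oo_{\ell+d/2}\text{ and changes by }\Oo_{s-1+\ell+d/2}.
\ee
Every term allowed by Eq.~\eqref{eq:ld} has $\ell+d/2\ge5/2$. Writing $\mathsf L$ for the linearization of $(G_{ab},\nabla^aF_{ab},\Box\phi)$ on Minkowski space, we obtain
\begin{align}
\label{eq:E0}
E(\psi)&=\mathsf L\psi+\big(\tfrac12Vg,\,0,\,-V'\big)+\Oo_{5/2},\\
\label{eq:dE}
E(\psi+\delta\psi)-E(\psi)&=\mathsf L\delta\psi+\delta\big(\tfrac12Vg,\,0,\,-V'\big)+\Oo_{s+3/2}.
\end{align}
The operator $\mathsf L$ maps $\Oo_s$ to $\Oo_{s+1}$. The potential is thus the only interaction that can compete with it.

\subsection{Necessary conditions on the potential}
\label{sec:necessary}

Consider any solution with
\be
\label{eq:weak}
\psi\in\Oo_1,\qquad \phi-\phi_1(u,x^A)/r\in\Oo_{1+\epsilon}\quad\text{for some }0<\epsilon\le\tfrac12 .
\ee
This does not require Bondi gauge. It holds for $g$ if and only if it holds for $g^{\rm J}$, and it allows logarithms at subleading orders.

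The order $r^0$ of Eq.~\eqref{eq:E0} gives $V(0)=0$ and $V'(0)=0$. The order $r^{-1}$ of the scalar equation gives $\mu\phi_1=0$. Next, $\Box_\eta(\phi_1/r)\in\Oo_3$, so $\Box_\eta\phi\in\Oo_{2+\epsilon}$ and
\be
0=\Pi\mathcal S=-\frac{\Pi\lambda(\phi_1,\phi_1)}{2r^2}+\Oo_{2+\epsilon}.
\ee
Altogether,
\be
\label{eq:C}
V(0)=0,\qquad V'(0)=0,\qquad \mu\phi_1=0,\qquad \Pi\lambda(\phi_1,\phi_1)=0 .
\ee
The same argument applies to a sufficiently long truncation of a formal solution.

\subsection{Integration to all orders}
\label{sec:recursion}

Conversely, let smooth radiation data satisfy Eq.~\eqref{eq:C} and vanish for $u\ge0$. We start from $\beta=W=U^A=A_u=0$ and
\be
\label{eq:seed}
\gamma_{AB}=\frac{c_{AB}}r,\qquad A_A=a_A,\qquad \phi=\frac{\phi_1}r-\frac{\mu^{-1}\lambda(\phi_1,\phi_1)}{2r^2},
\ee
where $\mu^{-1}$ is the inverse on $(\ker\mu)^\perp$. Eq.~\eqref{eq:C} implies $\phi_1\cdot\lambda(\phi_1,\phi_1)=0$, and therefore
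\be
\label{eq:Vsmall}
V'(\phi)\in\Oo_3,\qquad V(\phi)\in\Oo_4 .
\ee
The corrections made below preserve both properties.

To find the leading part of $\mathsf L$ on $\Oo_s$ we may drop angular derivatives, the connection of the sphere and $\eta_{--}$, since each costs at least a further $r^{-1/2}$. What remains is the linearized operator of the flat metric
\be
\label{eq:model}
\eta_*=-2\dd u\,\dd r+r^2\delta_{AB}\dd y^A\dd y^B
\ee
acting on fields independent of $y^A$. It is computed in App.~\ref{app:model}, and it annihilates $c_{AB}/r$, $a_A$ and $\phi_1/r$. By Eq.~\eqref{eq:E0}, the fields \eqref{eq:seed} have $E\in\Oo_{5/2}$.

We now show how to improve $E\in\Oo_{s+1}$ to $E\in\Oo_{s+3/2}$ for $s=\frac32,2,\frac52,\dots$, keeping $\psi=0$ for $u\ge0$. Let $[\,\cdot\,]$ denote the coefficient of $r^{-s-1}$. The inertial components of $E$ are smooth in $1/r$. A boosted component therefore has an expansion in integer powers if it carries an even number of indices $\pm$, and in half-integer powers otherwise. At each step only one of these two families needs attention.

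\paragraph{Half-integer step, $s=n+\frac12$ with $n\ge1$.}
The components in question are $\mathcal E_{\pm\hat A}$ and $\mathcal J_\pm$. We add $\delta U^A=U_n^Ar^{-n-1}$ and $\delta A_u=\alpha_nr^{-n}$, so that $\delta\psi\in\Oo_s$. Eqs.~\eqref{eq:dE} and \eqref{eq:lin} give
\be
\label{eq:half}
[\delta\mathcal E_{-\hat A}]=\tfrac12(n+1)\dot U_{nA},\qquad [\delta\mathcal J_-]=n\dot\alpha_n .
\ee
Integrating from $u=0$, we choose $U_n$ and $\alpha_n$ so that the corrected fields have $[\mathcal E_{-\hat A}]=[\mathcal J_-]=0$.

\paragraph{Integer step, $s=n\ge2$.}
We add
\be
\delta\beta=\frac{\beta_n}{r^n},\quad \delta W=\frac{W_n}{r^{n-1}},\quad \delta\gamma=\frac{\gamma_n}{r^n},\quad \delta A_A=\frac{a_{nA}}{r^{n-1}},\quad \delta\phi=\frac{\varphi_n}{r^n}+\frac{\vartheta_n}{r^{n+1}},
\ee
with $\Pi\varphi_n=\varphi_n$ and $\Pi\vartheta_n=0$. Again $\delta\psi\in\Oo_s$, and $\delta(Vg)\in\Oo_{s+3}$ by Eq.~\eqref{eq:Vsmall}. Eqs.~\eqref{eq:dE} and \eqref{eq:lin} give
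\be
\label{eq:int}
\begin{gathered}
[\delta\mathcal E_{++}]=-4n\beta_n,\qquad [\delta\mathcal E_{--}]=-\dot W_n,\qquad [\delta\mathcal E^{\rm TF}_{\hat A\hat B}]=-(n-1)\dot\gamma_{nAB},\\
[\delta\mathcal J_{\hat A}]=2(n-1)\dot a_{nA},\qquad [\delta\mathcal S]=2(n-1)\dot\varphi_n-\lambda(\phi_1,\varphi_n)-\mu\vartheta_n ,
\end{gathered}
\ee
where TF denotes the trace-free part. The first four errors are removed algebraically or by integrating from $u=0$. The $\Pi$-projection of the last condition is a linear ordinary differential equation for $\varphi_n$, which has a solution for all $u$ with $\varphi_n|_{u=0}=0$. The complementary projection then fixes $\vartheta_n$. All these equations are tensorial on the sphere, so the coefficients are globally defined.

\paragraph{The remaining components.}
After either step we still have $E\in\Oo_{s+1}$. The right-hand side of the first identity in Eq.~\eqref{eq:noether} is then in $\Oo_{s+5/2}$. At order $r^{-s-3/2}$, these identities state that the leading parts of $\mathcal E$ and $\mathcal J$ are divergence-free for the metric \eqref{eq:model}. In coordinate components,
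\be
\label{eq:div}
\begin{gathered}
\partial_u\mathcal E_{rA}=-r^{-2}\partial_r(r^2\mathcal E_{uA}),\qquad \partial_u\mathcal J_r=-r^{-2}\partial_r(r^2\mathcal J_u),\\
\partial_u\mathcal E_{ur}=-r^{-2}\partial_r(r^2\mathcal E_{uu}),\qquad r^{-3}\delta^{AB}\mathcal E_{AB}=-\partial_u\mathcal E_{rr}-r^{-2}\partial_r(r^2\mathcal E_{ur}).
\end{gathered}
\ee
After a half-integer step, the first line shows that $[\mathcal E_{+\hat A}]$ and $[\mathcal J_+]$ do not depend on $u$. They vanish for $u\ge0$, hence everywhere. After an integer step, the second line shows in the same way that $[\mathcal E_{+-}]=0$, and then that the angular trace vanishes at this order. Thus $E\in\Oo_{s+3/2}$, which completes the induction.

The usual radial integration of the hypersurface equations degenerates at particular orders, where logarithms can appear. Here those equations follow from Eq.~\eqref{eq:div}, and none of the numerical coefficients in Eqs.~\eqref{eq:half} and \eqref{eq:int} vanishes.

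The series is unique among those vanishing for $u\ge0$. Indeed, the order $r^{-2}$ of the scalar equation forces $(1-\Pi)\phi$ to begin as in Eq.~\eqref{eq:seed}. At the first step where two formal solutions differ, their difference obeys Eq.~\eqref{eq:half} or \eqref{eq:int} with vanishing left-hand sides, and so is zero.

\subsection{Effective stress-energy and the mass aspect}
\label{sec:flux}

In this subsection only, assume that up to a total derivative every term of $L_{\rm h}$ has at least three factors. Examples are the Chern--Simons and Gauss--Bonnet couplings and all terms cubic in the curvature. Consider any Bondi--Sachs solution, with no restriction on its late-time behavior, and let
\be
T^{\rm free}_{ab}=\nabla_a\phi\cdot\nabla_b\phi-\tfrac12g_{ab}|\nabla\phi|^2+F_{ac}\cdot F_b{}^c-\tfrac14g_{ab}F_{cd}\cdot F^{cd}.
\ee
The terms of $\mathcal E_{ab}-G_{ab}+\frac12T_{ab}^{\rm free}$ are of three kinds. The potential term is in $\Oo_4$ by Eq.~\eqref{eq:C}. Terms with $d=2$ or $3$ have $\ell\ge3$. For $d=3$ this holds because no scalar of degree three contains the curvature, so the metric variation removes no factor. Terms with $d\ge4$ have $\ell\ge2$. The rule \eqref{eq:rule} gives
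\be
\label{eq:universal}
G_{ab}=\tfrac12T^{\rm free}_{ab}+\Delta_{ab},\qquad \Delta\in\Oo_4 .
\ee
The components $\Delta_{\pm\hat A}$ have half-integer expansions and hence lie in $\Oo_{9/2}$. In coordinates,
\be
\Delta_{uu},\Delta_{uA}=\Oo(r^{-3}),\quad \Delta_{ur},\Delta_{rA}=\Oo(r^{-4}),\quad \Delta_{rr}=\Oo(r^{-5}),\quad \Delta_{AB}=\Oo(r^{-2}).
\ee
The free stress-energy has $T_{uu},T_{uA}=\Oo(r^{-2})$, $T_{rA}=\Oo(r^{-3})$, $T_{ur},T_{rr}=\Oo(r^{-4})$, and $T_{AB}$ is pure trace at its leading order $r^{-1}$ \cite{Maibach}. So $G_{ab}$ has these falloffs too. For such metrics the mass aspect obeys $\dot M=\frac14\eth_A\eth_B\dot c^{AB}-\frac18\dot c_{AB}\dot c^{AB}-\frac12\lim r^2G_{uu}$ \cite{FN}, with $\eth_A$ the covariant derivative of $q$. Hence
\be
\label{eq:mass}
\dot M=\tfrac14\eth_A\eth_B\dot c^{AB}-\tfrac18\dot c_{AB}\dot c^{AB}-\tfrac14\big(|\dot\phi_1|^2+q^{AB}\dot a_A\cdot\dot a_B\big),
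\ee
independently of $L_{\rm h}$.

\subsection{Summary of the formal solution}

\noindent\textbf{Result I.} \emph{Consider a theory of the form \eqref{eq:L}, with field equations of any order. Every solution with the asymptotics \eqref{eq:weak} satisfies the conditions \eqref{eq:C}. Smooth radiation data vanishing for $u\ge0$ belong to a formal Bondi--Sachs solution if and only if \eqref{eq:C} holds. In that case exactly one such formal solution has $\psi=0$ for $u\ge0$.}

\section{From the formal series to exact solutions}
\label{sec:exact}

The series need not converge. To obtain a solution we now assume that $E$ contains at most second derivatives of $(g,A,\phi)$ and that $\mu\ge0$. The data are as in Sec.~\ref{sec:recursion}.

We use inertial coordinates $(t,\vec x)$ with $t=u+r$ and $|\vec x|=r$. In this section all components are inertial, $\partial^\alpha$ ranges over spacetime derivatives, and $\|\cdot\|$ is the $L^2(\mathbb R^3)$ norm at fixed $t$. We write $\mathsf E=\sqrt{-g}\,(-\mathcal E^{ab},\mathcal J^a,\mathcal S)$ for the Euler--Lagrange expression, and extend $\mu$ by zero to the metric and vector components. The linearization of the $L_{\rm h}$ terms on the vacuum is a sum of homogeneous differential operators of order at least three. It vanishes, because the equations are of second order.

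\subsection{The approximate solution}
\label{sec:approx}

By Borel's lemma we can choose smooth functions \eqref{eq:smooth} that have the Taylor series of Result~I at $1/r=0$ and vanish for $u\ge0$. Call the resulting field $\psi_{\rm B}$. On each region $u\ge-n$ we have $\partial^\alpha\psi_{\rm B}=\Oo(1/t)$, and $\partial^\alpha\mathsf E(\psi_{\rm B})$ decays faster than every power of $t$.

We have no bounds as $u\to-\infty$, so we cut off along a slowly receding surface. Choose increasing numbers $\kappa_n\ge n+2$, and then large times $t_n\ge\kappa_n^4$ with $t_{n+1}\ge t_n+1$, such that
\be
|\partial^\alpha\psi_{\rm B}|\le\frac{\kappa_n}t,\qquad |\partial^\alpha\mathsf E(\psi_{\rm B})|\le t^{-n\kappa_n^2-2}\qquad\text{for }t\ge t_n,\ u\ge-n-2,\ |\alpha|\le n+2 .
\ee
Put $\kappa(t)=\kappa_n$ on $[t_n,t_{n+1})$. Let $\sigma(t)$ be smooth and non-decreasing, with $\sigma(t_n)=n$ and with all derivatives of positive order bounded. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $t\ge t_1$ define
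\be
\bar\psi=\chi(u+\sigma)\,\psi_{\rm B},\qquad \mathcal F=\chi(u+\sigma)\,\mathsf E(\psi_{\rm B}),\qquad \rho=\frac{\kappa^2}t,\qquad \Theta=t_1\exp\int_{t_1}^t\rho\,\dd t' .
\ee
Then $t^{-1}\le\rho\le t^{-1/2}$ and $t\le\Theta\le t^{\kappa^2}$. Both $\bar\psi$ and $\mathcal F$ are supported in the shell $t\le r\le t+\kappa$, whose volume is $\Oo(t^3)$. It follows that, for all $\alpha$ and $j$,
\be
\label{eq:bounds}
|\partial^\alpha\bar\psi|\le C_\alpha\,\kappa/t,\qquad \|\partial^\alpha\mathcal F\|\le C_{\alpha,j}\,\Theta^{-j}.
\ee
In the region $u\ge-\sigma(t)$ we have $\bar\psi=\psi_{\rm B}$ and $\mathcal F=\mathsf E(\bar\psi)$.

\subsection{The gauge-fixed equation}
\label{sec:gauge}

We look for a solution $\bar\psi+w$ with $w=(w_{ab},w_a^I,w^i)$. Following \cite{KR}, we introduce two auxiliary inverse metrics $\tilde\eta^{ab}$ and $\hat\eta^{ab}$. We take them constant, so that the three quadratic forms are
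\be
p(\xi)=-\xi_0^2+|\vec\xi\,|^2,\qquad \tilde p(\xi)=-4\xi_0^2+|\vec\xi\,|^2,\qquad \hat p(\xi)=-9\xi_0^2+|\vec\xi\,|^2 .
\ee
The symbols of a gauge transformation and of the gauge condition are
\be
\begin{aligned}
K(\xi)(X,\Lambda)&=\big(\xi_aX_b+\xi_bX_a,\ \xi_a\Lambda^I,\ 0\big),\\
\tilde C(\xi)w&=\big(\tilde\eta^{ab}(\xi_aw_{bc}-\tfrac12\xi_cw_{ab}),\ \tilde\eta^{ab}\xi_aw^I_b\big).
\end{aligned}
\ee
Define $\hat C$ in the same way with $\hat\eta$. Then $\tilde CK=\tilde p$ and $\hat CK=\hat p$. Transposes refer to the Euclidean product of components, and an argument $\partial$ means the substitution $\xi_a\to\partial_a$. The equation we solve is
\be
\label{eq:reduced}
\mathsf E(\bar\psi+w)-\mathsf E(\bar\psi)+\hat C^T(\partial)\tilde C(\partial)w=-\mathcal F .
\ee

Let $P(\zeta,\xi)$ be the principal symbol of the linearization of $\mathsf E$ at a $2$-jet $\zeta=(\psi,\partial\psi,\partial^2\psi)$. The principal symbol of Eq.~\eqref{eq:reduced} is $\mathcal P=P+\hat C^T\tilde C$. We use three facts, which are proved in App.~\ref{app:hyp}.
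\begin{itemize}
\item[(i)] For $\zeta$ near $0$, the symbol $\mathcal P$ is strongly hyperbolic with a smooth symmetrizer.
\item[(ii)] Let $\zeta(t,\vec x)$ and its derivatives up to second order be bounded by a small $\varepsilon(t)$. Then there is an energy $Q[v]$, uniformly equivalent to $\|\partial v\|^2+\|\mu^{1/2}v\|^2$, such that
\be
\label{eq:energy}
\Big|\frac{\dd Q}{\dd t}\Big|\le C\varepsilon Q+CQ^{1/2}\big\|\big(\mathcal P(\zeta,\partial)-\mu\big)v\big\| .
\ee
\item[(iii)] If a smooth $w$ solves Eq.~\eqref{eq:reduced} in $\{u>0,\ t>t_*\}$ and vanishes for $t\ge T$, then it vanishes in that whole region.
\end{itemize}
We also use the standard local theory of nonlinear strongly hyperbolic systems \cite[Ch.~5]{Taylor}, \cite[App.~A]{KR}. Given (i), it provides a short-time solution lying in every Sobolev space. The solution continues as long as its Sobolev norms stay bounded and its $2$-jet stays in a compact subset of the region where (i) holds.

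\subsection{Solving backwards from infinity}
\label{sec:backwards}

Fix a large $T$ and replace $\mathcal F$ by $\mathcal F_T=\chi(T-1-t)\mathcal F$. We solve backwards with $w=0$ for $t\ge T$. All constants below are independent of $T$. Set
\be
N_k=t^{-1}\|w\|+\sum_{|\alpha|\le k}\big(\|\partial\partial^\alpha w\|+\|\mu^{1/2}\partial^\alpha w\|\big).
\ee
Sobolev's inequality on $\mathbb R^3$ gives $|\partial^{\le j}w|\le CN_{j+1}$. By (iii), $w$ vanishes for $r\le t$. Integrating along radial rays therefore gives
\be
\label{eq:hardy}
\|w\|_{L^2(t\le r\le t+\kappa)}\le2\kappa\|\partial w\| .
\ee
This controls the terms in which an undifferentiated $w$ multiplies the $1/t$ background. It plays the role of the Hardy inequality in \cite{LR}.

Let $z$ and $y$ be the $2$-jets of $\bar\psi$ and $w$. The equation reads
\be
\big(\mathcal P(0,\partial)-\mu\big)w+\mathcal R(z,y)=-\mathcal F_T,\qquad \mathcal R(z,y)=\mathsf E(z+y)-\mathsf E(z)-\mathsf E'(0)y ,
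\ee
with $\mathcal R(z,0)=0$ and $\partial_y\mathcal R(0,0)=0$. Apply $\partial^\alpha$ with $|\alpha|\le k$. The only part of $\partial^\alpha\mathcal R$ that can contain $k+2$ derivatives of $w$ is $(\mathcal P(z+y,\partial)-\mathcal P(0,\partial))\partial^\alpha w$. In every other term of the chain rule, at most one factor $y$ is differentiated more than $k/2$ times. Hence
\be
\label{eq:pointwise}
\big|\big(\mathcal P(z+y,\partial)-\mu\big)\partial^\alpha w+\partial^\alpha\mathcal F_T\big|\le C_k\big(|\partial^{\le k+2}\bar\psi|+|\partial^{\le k/2+2}w|\big)\,|\partial^{\le k+1}w| ,
\ee
as long as the bracket on the right stays bounded.

Take $k\ge8$ and suppose that $N_{k-1}\le Ct^{-2}$. By Eqs.~\eqref{eq:bounds} and \eqref{eq:hardy}, the $\bar\psi$ term of Eq.~\eqref{eq:pointwise} has norm at most $C_k(\kappa^2/t)N_k$. Since $k/2+3\le k-1$, the other term has norm at most $C_kN_{k-1}\,tN_k$. Both are bounded by $C_k\rho N_k$. Moreover, (ii) applies to $\zeta=z+y$ with $\varepsilon=C\rho$. The energy $\mathcal Q_k=t^{-2}\|w\|^2+\sum_{|\alpha|\le k}Q[\partial^\alpha w]$ is equivalent to $N_k^2$. Using $\rho^{-1}\le t\le\Theta$ to absorb the source, we find
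\be
\Big|\frac{\dd\mathcal Q_k}{\dd t}\Big|\le C_k\,\rho\,\mathcal Q_k+C_{k,j}\,\Theta^{-j}\qquad\text{for every }j .
\ee
Now $\rho=\Theta'/\Theta$ and $\mathcal Q_k(T)=0$. For $j\ge C_k+2$, integration gives
\be
\label{eq:decay}
\mathcal Q_k(t)\le C_{k,j}\,\Theta(t)^{-C_k}\int_t^T\Theta^{C_k-j}\,\dd t'\le C_{k,j}\,\Theta(t)^{2-j}.
\ee
The background amplifies the error by at most a fixed power of $\Theta$, whereas the source decays faster than every power. For this reason the data need not be small.

It remains to justify the supposition on $N_{k-1}$. For $k=8$ we make the bootstrap assumption $N_8\le t^{-2}$. Eq.~\eqref{eq:decay} improves it to $N_8\le\frac12t^{-2}$ for $t\ge T_0$, where $T_0$ is independent of $T$ and is taken large enough for (i) and (ii) to apply. By continuity the bound holds wherever the solution exists in $[T_0,T]$. For $k>8$ the supposition follows from Eq.~\eqref{eq:decay} at order $k-1$. All norms thus stay bounded, and the solution exists on $[T_0,T]$.

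By the Arzel\`a--Ascoli theorem, a sequence of these solutions with $T\to\infty$ converges locally with all derivatives. The limit $w$ solves Eq.~\eqref{eq:reduced} for $t>T_0$, vanishes for $u\ge0$, and satisfies
\be
\label{eq:wdecay}
N_k\le C_{k,j}\,\Theta^{-j}\le C_{k,j}\,t^{-j}\qquad\text{for all }k,j .
\ee

\subsection{Propagation of the gauge condition}

Let $\mathcal U=\{t>T_0,\ u>-\sigma(t)\}$, $\psi=\bar\psi+w$ and $H=\tilde C(\partial)w$. On $\mathcal U$, Eq.~\eqref{eq:reduced} says that $\mathsf E(\psi)=-\hat C^T(\partial)H$. In inertial coordinates the identities \eqref{eq:noether} take the form
\be
\label{eq:noether2}
K^T(\partial)\mathsf E=\mathsf B(\psi,\partial\psi)\,\mathsf E ,
\ee
with a matrix $\mathsf B$ that is linear in $\partial\psi$. Since $K^T\hat C^T=\hat p$, we obtain $|\hat p(\partial)H|\le C\rho|\partial H|$ on $\mathcal U$.

Let $I(t)$ be the integral of $9|\partial_tH|^2+|\vec\nabla H|^2$ over the ball $r<t+\sigma(t)$. Then
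\be
I'=\oint\Big[(1+\sigma')\big(9|\partial_tH|^2+|\vec\nabla H|^2\big)+2\partial_tH\cdot\partial_rH\Big]-2\int\partial_tH\cdot\hat p(\partial)H\ \ge\ -C\rho I ,
\ee
because the boundary integrand is non-negative. So $\Theta^CI$ is non-negative and non-decreasing. It tends to zero by Eq.~\eqref{eq:wdecay}, and therefore $I=0$. Since $H$ vanishes for $u\ge0$, it vanishes on $\mathcal U$. Thus $\psi$ solves the original field equations on $\mathcal U$.

\subsection{Summary of the exact solution}

Because $\sigma\to\infty$, the region $\mathcal U$ contains all sufficiently large $r$ for every $u$. By Eq.~\eqref{eq:wdecay}, $w$ extends smoothly to $1/r=0$ in the coordinates $(u,1/r,x^A)$ and vanishes there to infinite order. The fields $r^{-2}g$, $A$ and $r\phi$ are therefore smooth at $\scrip$, with the Taylor series of Result~I.

The Bondi and radial gauge conditions hold so far to infinite order at $\scrip$. To impose them exactly, carry $(u,x^A)$ inwards along the null geodesics of $r^{-2}g$ that leave each cut of $\scrip$ orthogonally and transversally, and define $r$ by the determinant condition. Then remove $A_r$ by integrating from $\scrip$. These operations are smooth, and they are trivial for $\psi_{\rm B}$. They consequently agree with the identity to infinite order and leave the series unchanged. Together with Sec.~\ref{sec:necessary}, this proves our main result.

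\medskip
\noindent\textbf{Result II.} \emph{Consider a theory of the form \eqref{eq:L} with second-order field equations and $\mu\ge0$. Let $(c_{AB},a_A,\phi_1)$ be smooth on $\mathbb R\times S^2$ and vanish for $u\ge0$. An exact Bondi--Sachs solution with these radiation data exists if and only if}
\[
V(0)=0,\qquad V'(0)=0,\qquad \mu\phi_1=0,\qquad \Pi\lambda(\phi_1,\phi_1)=0 .
\]
\emph{The solution has a smooth and complete $\scrip$. It can be chosen to be the Minkowski vacuum for $u\ge0$, and its expansion is then the series of Result~I.}
\medskip

Nothing is assumed about the size of the data or of the couplings, or about the behavior of the data as $u\to-\infty$. In particular, memory is allowed. The conditions are preserved when the data are multiplied by a cutoff in $u$. Hence \emph{any} smooth data obeying them are attained by an exact solution on any prescribed half-line $u\le u_1$.

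With several scalars, the last condition restricts the direction of the radiation in field space. For three scalars with $V=\phi^1\phi^2\phi^3$, for instance, it says that at most one component of $\phi_1$ is non-zero at each point of $\scrip$.

\section{Asymptotic flatness in SVT theory}
\label{sec:svt}

\subsection{Reduction to the canonical form}

In terms of the original metric $g^{\rm J}$, the Lagrangian studied in \cite{Maibach} is
\be
\label{eq:svt}
\begin{aligned}
L={}&G_2(\Phi,X,Y,F,\tilde F)-G_3\Box\Phi+G_4R+G_{4,X}\big[(\Box\Phi)^2-\Phi_{ab}\Phi^{ab}\big]+G_5G^{ab}\Phi_{ab}\\
&-\tfrac16G_{5,X}\big[(\Box\Phi)^3-3\Box\Phi\,\Phi_{ab}\Phi^{ab}+2\Phi_a{}^b\Phi_b{}^c\Phi_c{}^a\big]+L_{\rm mix}.
\end{aligned}
\ee
Here $\Phi_{ab}=\nabla_a\nabla_b\Phi$, $X=-\frac12(\nabla\Phi)^2$, $F=-\frac14F_{ab}F^{ab}$, $\tilde F=F_{ab}\tilde F^{ab}$ and $Y=\nabla_a\Phi\nabla_b\Phi F^{ac}F^b{}_c$. The functionals $G_3$, $G_4$ and $G_5$ depend on $(\Phi,X)$. Each term of $L_{\rm mix}$ contains two field strengths and at least one Hessian or curvature tensor. We assume that all coupling functionals are smooth at the vacuum $\Phi=\phi_0$, $X=Y=F=\tilde F=0$, and denote evaluation there by $|_0$.

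After an integration by parts, the terms of degree at most two are
\be
G_2+(G_{2,X}-2G_{3,\Phi})X+G_{2,F}F+G_{2,\tilde F}\tilde F+G_4R ,
\ee
with all coefficients evaluated at $X=Y=F=\tilde F=0$. Everything else has degree at least four, including the $X$-dependence of $G_4R$. The rescaling of Sec.~\ref{sec:setup} is thus
\be
\label{eq:frame}
g_{ab}=f\,g^{\rm J}_{ab},\qquad f=G_4(\Phi,0)/G_4|_0 .
\ee
It turns $\sqrt{-g^{\rm J}}fR^{\rm J}$ into $\sqrt{-g}\,[R-\frac32(\nabla\ln f)^2]$ up to a total derivative. Our standing assumptions therefore read
\be
\label{eq:signs}
G_4|_0>0,\qquad G_{2,F}|_0>0,\qquad Z:=\Big(G_{2,X}-2G_{3,\Phi}+\frac{3G_{4,\Phi}^2}{G_4}\Big)\Big|_0>0 .
\ee
These are the kinetic normalizations familiar from the linearized theory \cite{HYZ}. Dividing the action by $G_4|_0$, we find
\be
\phi=\sqrt{\frac{Z}{G_4|_0}}\,(\Phi-\phi_0),\qquad V=-\frac{G_2(\Phi,0,0,0,0)}{G_4|_0\,f^2}.
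\ee
If $G_2|_0=G_{2,\Phi}|_0=0$, then $\mu=-G_{2,\Phi\Phi}|_0/Z$. If in addition $\mu=0$, then $\lambda$ is a non-zero multiple of $G_{2,\Phi\Phi\Phi}|_0$.

Result~I applies to the action of \cite{Maibach} as written. Result~II applies to every member whose field equations, including the metric equation, are of second order. This covers all Horndeski theories \cite{Horndeski} together with an arbitrary $G_2(\Phi,X,Y,F,\tilde F)$ and Horndeski's vector--curvature coupling \cite{HorndeskiVector}. For the remaining mixings the second-order property is asserted in \cite{Heisenberg}. We have not rederived it and keep it as a hypothesis. Note that the $L_3$ mixing is written with $\tilde F\tilde F$ in \cite{Heisenberg} and with $\tilde FF$ in \cite{Maibach}.

\subsection{Synthesis: the sharp constraint table}

Write $\Phi=\phi_0+\Phi_1/r+\dots$, and let $\mathcal A_A$ be the radiation datum of the original vector field. Table~\ref{tab:main} lists the outcome of Result~II. Apart from the signs \eqref{eq:signs}, only the potential matters.

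\begin{table}[ht]
\centering
\caption{Exact asymptotically flat solutions of second-order SVT theory, for smooth couplings obeying Eq.~\eqref{eq:signs}. All couplings are evaluated at the vacuum. ``Arbitrary'' refers to smooth data vanishing at late retarded times. In the tachyonic case $G_{2,\Phi\Phi}>0$, the second row holds for formal solutions.}
\label{tab:main}
\medskip
\small
\begin{tabular}{@{}llll@{}}
\toprule
couplings & solutions & $c_{AB},\ \mathcal A_A$ & $\Phi_1$\\
\midrule
$G_2\neq0$ or $G_{2,\Phi}\ne0$ & none & & \\
$G_2=G_{2,\Phi}=0$, \ $G_{2,\Phi\Phi}<0$ & exist & arbitrary & must vanish\\
$G_2=G_{2,\Phi}=G_{2,\Phi\Phi}=0$, \ $G_{2,\Phi\Phi\Phi}\ne0$ & exist & arbitrary & must vanish\\
$G_2=G_{2,\Phi}=G_{2,\Phi\Phi}=G_{2,\Phi\Phi\Phi}=0$ & exist & arbitrary & arbitrary\\
\bottomrule
\end{tabular}
\end{table}

The last row shows that the conditions on the potential found in \cite{Maibach} suffice for the existence of exact solutions. The constraint table of that work is revised in three respects.

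\paragraph{Mass terms and cubic potentials.}
The conditions on $G_{2,\Phi\Phi}$ and $G_{2,\Phi\Phi\Phi}$ decide only whether the scalar radiates at $\scrip$. A non-tachyonic theory that violates them still has exact solutions with arbitrary gravitational and electromagnetic radiation. For a minimally coupled massive scalar, this is in line with the stability theorem of \cite{LeFlochMa}. On the other hand, the obstruction to $\Phi_1\ne0$ cannot be removed by the terms $\ln r/r^2$ contemplated in \cite{Maibach}, since Eq.~\eqref{eq:weak} already allows them.

\paragraph{The conformal frame.}
It is argued in \cite{Maibach} that no choice of metric restores the standard falloffs when $G_{4,\Phi}|_0\neq0$ and $G_4$ also depends on $X$. The rescaling \eqref{eq:frame} does restore them. It removes only the degree-two part of the curvature coupling, and that is enough. To see this, note that among the terms of degree at least four only two have fewer than three factors. The first, $G_5|_0G^{ab}\Phi_{ab}$, is a total derivative. The second, $G_{4,X}|_0[(\Box\Phi)^2-\Phi_{ab}\Phi^{ab}]$, equals $G_{4,X}|_0R^{ab}\nabla_a\Phi\nabla_b\Phi$ up to a total derivative. So Sec.~\ref{sec:flux} applies to the whole class, and the mass aspect of $g$ obeys
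\be
\dot M=\tfrac14\eth_A\eth_B\dot c^{AB}-\tfrac18\dot c_{AB}\dot c^{AB}-\frac{Z\,\dot\Phi_1^2+G_{2,F}|_0\,q^{AB}\dot{\mathcal A}_A\dot{\mathcal A}_B}{4\,G_4|_0}.
\ee
The corresponding energy flux was obtained by Isaacson averaging in \cite{HYZ}, and for luminal Horndeski theory by phase space methods in \cite{MZ}. Here it follows from the field equations of the full class. The original metric has the same conformal completion as $g$, with conformal factor $\sqrt f/r$, and hence the same BMS group.

\paragraph{The scalar kinetic term.}
The no-ghost condition is $Z>0$, in place of $G_{2,X}|_0>0$. Neither inequality implies the other. Brans--Dicke theory has $G_4=\Phi$ and $G_2=2\omega_{\rm BD}X/\Phi$, so $Z=(2\omega_{\rm BD}+3)/\phi_0$ is positive also for $-\frac32<\omega_{\rm BD}\le0$. By contrast, $G_2=X+F$, $G_3=\Phi$, $G_4=1$ has $G_{2,X}>0$ and $Z=-1$.

\section{Conclusion}

We have determined which radiation data, vanishing at late times, are attained by asymptotically flat solutions of second-order theories of a metric, scalars and Abelian vectors without ghosts or tachyons. The answer is Eq.~\eqref{eq:C}. It involves only the Taylor coefficients of the potential through third order, because every other interaction is suppressed in the boosted frame. In particular, the flux laws at $\scrip$ in Horndeski theory now apply to a family of exact solutions with freely specifiable waveforms.

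The results have definite limits. Our solutions cover a neighborhood of all of $\scrip$ and end in flat space. We do not extend them to spatial infinity, and we do not claim that generic Cauchy data produce a smooth $\scrip$, which is not expected even in GR \cite{Kehrberger}. For tachyonic vacua and for field equations of higher than second order, we obtain the full series but no exact solution. Couplings that are singular at the vacuum, for which \cite{Maibach} gives power-counting bounds, lie outside our assumptions. A natural next step is to replace the flat final state by a black hole, as was done for GR in \cite{DHR}.

\appendix

\section{Explicit computations on the model background}
\label{app:model}

The metric \eqref{eq:model} is a plane wave in Rosen form with a scale factor linear in $r$, and is therefore flat. We perturb it by
\be
\delta g=W\dd u^2-4\beta\,\dd u\,\dd r-2r^2U_A\dd u\,\dd y^A+r^2\gamma_{AB}\dd y^A\dd y^B ,
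\ee
with all fields independent of $y^A$. Rotations of the $y$-plane decouple its scalar, vector and trace-free tensor parts.

For a warped product $\mathsf g+r^2\delta_{AB}\dd y^A\dd y^B$, the components of the Einstein tensor along the $(u,r)$-plane are
\be
G_{ab}=-\frac2r\nabla_a\nabla_br+\mathsf g_{ab}\Big(\frac2r\Box r+\frac{|\nabla r|^2}{r^2}\Big),
\ee
where the derivatives are those of $\mathsf g$. For the $rr$ and $uu$ components the second term does not contribute at linear order. The first follows from $\nabla_a\nabla_br=-\Gamma^r_{ab}$, with $\Gamma^r_{rr}=2\partial_r\beta$ and $\Gamma^r_{uu}=-\frac12\partial_uW$.

Each $U_A$ is a Kaluza--Klein vector with field strength $\mathsf F_{ur}=\partial_rU_A$, for which $G_{aA}=\frac1{2r^2}\nabla^b(r^4\mathsf F_{ab})$. The tensor part obeys $G_{AB}=-\frac12r^2\Box\gamma_{AB}$, with the scalar wave operator of $\eta_*$ acting on each component. For the gauge fields we use $\nabla_aF^{ab}=r^{-2}\partial_a(r^2F^{ab})$ with $A_r=0$. The results are
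\be
\label{eq:lin}
\begin{gathered}
G_{rr}=\frac4r\partial_r\beta,\qquad G_{uu}=-\frac1r\partial_uW,\qquad G_{uA}=-\frac{r^2}2\partial_u\partial_rU_A,\qquad G^{\rm TF}_{AB}=r\partial_r(r\partial_u\gamma_{AB}),\\
\nabla^aF_{au}=-\partial_u\partial_rA_u,\qquad \nabla^aF_{aA}=-2\partial_u\partial_rA_A,\qquad \Box\phi=-\frac2r\partial_u\partial_r(r\phi).
\end{gathered}
\ee
Boosted components are obtained by multiplying with $r^{1/2}$ for each index $r$, with $r^{-1/2}$ for each index $u$, and with $r^{-1}$ for each index $A$. This gives Eqs.~\eqref{eq:half} and \eqref{eq:int}. Eq.~\eqref{eq:div} follows from $\nabla_a\mathcal J^a=r^{-2}\partial_a(r^2\mathcal J^a)$ and $\nabla_a\mathcal E^a{}_b=r^{-2}\partial_a(r^2\mathcal E^a{}_b)-\frac12\mathcal E^{cd}\partial_b\eta_{*cd}$.

\section{Hyperbolicity and energy estimates}
\label{app:hyp}

\subsection{The symmetrizer}
\label{app:sym}

The argument of this subsection is that of Kov\'acs and Reall \cite{KR}, extended to a vector field in \cite{DaviesReall}. We give it in a form that needs no explicit Lagrangian.

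The linearization of an Euler--Lagrange operator is formally self-adjoint, so $P=P^T$. The third-order terms in the linearization of Eq.~\eqref{eq:noether2} give $K^TP=0$. Both identities hold off shell, see also \cite{Reall}. Consequently
\be
\label{eq:PK}
K^T\mathcal P=\hat p\,\tilde C,\qquad \mathcal PK=\tilde p\,\hat C^T .
\ee
Let $\nu=4+n_v$ and $\nu'=2+2n_v+n_s$. The field $w$ has $2\nu+\nu'$ components, and $K(\xi)$ has rank $\nu$ for $\xi\ne0$. At $\zeta=0$, $P$ is the symbol of the linearized Einstein, Maxwell and wave operators. Its kernel is the image of $K$ when $p(\xi)\ne0$. When $\xi$ is null, the kernel contains in addition the $\nu'$ physical polarizations.

Fix a covector $\tau$ with $p(\tau)<0$ and a covector $k$ independent of it. Write
\be
\mathcal P(\omega\tau+k)=\mathcal P_2\omega^2+\mathcal P_1\omega+\mathcal P_0,\qquad P(\omega\tau+k)=P_2\omega^2+P_1\omega+P_0 .
\ee
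At $\zeta=0$ the matrix $\mathcal P_2=\mathcal P(\tau)$ is invertible. Indeed, if $\mathcal P(\tau)v=0$, then Eq.~\eqref{eq:PK} gives $\tilde Cv=0$. Thus $Pv=0$, so $v=KX$, and $\tilde p(\tau)X=0$ forces $X=0$. For small $\zeta$ we may therefore define
\be
\mathsf M=\begin{pmatrix}0&1\\-\mathcal P_2^{-1}\mathcal P_0&-\mathcal P_2^{-1}\mathcal P_1\end{pmatrix},\qquad \mathsf H=\begin{pmatrix}P_1&P_2\\P_2&0\end{pmatrix}.
\ee
We construct a positive Hermitian matrix $S$, smooth in $(\zeta,\tau,k)$, such that $S\mathsf M$ is Hermitian. The required smallness of $\zeta$ is uniform on compact sets of pairs $(\tau,k)$. Taking $\tau=\dd t$ and $k$ a unit spatial covector then proves (i).

The eigenvectors of $\mathsf M$ are $(v,\omega v)$ with $\mathcal P(\omega\tau+k)v=0$. On the line $\omega\tau+k$, the forms $p$, $\tilde p$ and $\hat p$ have six distinct real roots. By Eq.~\eqref{eq:PK}, each root of $\tilde p$ or $\hat p$ is an eigenvalue with at least $\nu$ eigenvectors, for every $\zeta$. At $\zeta=0$, each of the roots $\omega_-<\omega_+$ of $p$ has the $\nu'$ eigenvectors with $v\in\ker P\cap\ker\tilde C$. These numbers add up to the size of $\mathsf M$, so at $\zeta=0$ they are the exact algebraic multiplicities.

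For small $\zeta$, integrating the resolvent around the six roots defines smooth spectral projectors $\pi_j$ of unchanged rank. On the ranges of the four projectors belonging to $\tilde p$ and $\hat p$, the matrix $\mathsf M$ is a real scalar, because the $\nu$ eigenvectors fill the range. It remains to treat the two physical projectors $\pi_\pm$.

Let $Y$ lie in the range of $\pi_\pm$, and write $e^{is\mathsf M}Y=(v,Dv)$ with $D=-i\,\dd/\dd s$. Then $\mathcal P(\tau D+k)v=0$, and Eq.~\eqref{eq:PK} gives $\hat p(\tau D+k)\,\tilde C(\tau D+k)v=0$. The function $v$ is a sum of polynomials times exponentials whose frequencies are close to $\omega_\pm$, and so are not roots of $\hat p$. Hence $\tilde C(\tau D+k)v=0$, and then $P(\tau D+k)v=0$. At $s=0$ it follows that
\be
Y^\dagger\mathsf H\mathsf MY=v^\dagger(P_1Dv+P_2D^2v)+(Dv)^\dagger P_2Dv=-v^\dagger P_0v+(Dv)^\dagger P_2Dv
\ee
is real. Thus $\pi_\pm^\dagger\mathsf H\mathsf M\pi_\pm$ is Hermitian.

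At $\zeta=0$ we have $Y=(v,\omega_\pm v)$ and $Y^\dagger\mathsf HY=v^\dagger(\partial_\omega P)v$. Differentiating $PK=0$ shows that this form on $\ker P$ is unchanged when an element of the image of $K$ is added to $v$. We may therefore take $v$ trace-free and transverse to $\tau$ and $k$, and we obtain
\be
Y^\dagger\mathsf HY=(\partial_\omega p)\big(\tfrac12\bar v^{ab}v_{ab}+\bar v^{Ia}v^I_a+\bar v^iv^i\big).
\ee
The bracket is positive for $Y\neq0$, and $\mp\partial_\omega p>0$ at $\omega_\pm$. By continuity, $\mp\mathsf H$ is positive on the range of $\pi_\pm$ for small $\zeta$. The matrix
\be
S=\sum_{j\ne\pm}\pi_j^\dagger\pi_j-\pi_+^\dagger\mathsf H\pi_++\pi_-^\dagger\mathsf H\pi_-
\ee
has the required properties.

For $\zeta=0$, $\tau=\dd t$ and unit spatial $k$, the scalars decouple. Their block has $\mathsf M=-\mathsf H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $S$ is the identity on it.

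\subsection{The energy estimate}
\label{app:energy}

Take $\tau=\dd t$ and extend $\mathsf M$ and $S$ from $|k|=1$ to be homogeneous of degree zero. Let $\Op(a)$ be the singular integral operator with such a symbol $a(\vec x,k)$, and let $|\nabla|=(-\Delta)^{1/2}$. We use the calculus of Calder\'on and Zygmund \cite{CZ}. It states that $\Op(a)$ is bounded on $L^2$ by the supremum of finitely many $k$-derivatives of $a$ on $|k|=1$. It also states that
\be
[|\nabla|,\Op(a)],\qquad \big(\Op(a)^*-\Op(a^\dagger)\big)|\nabla|,\qquad \big(\Op(a)\Op(b)-\Op(ab)\big)|\nabla|
\ee
are bounded on $L^2$ in terms of the corresponding $C^2$ norms in $\vec x$. These three expressions are linear or bilinear in the symbols and vanish when the symbols do not depend on $\vec x$. Our symbols differ from their vacuum values by $\Oo(\varepsilon)$ in those norms, so all three operators are $\Oo(\varepsilon)$.

Let $\mathsf h=(\mathcal P(\zeta,\partial)-\mu)v$ and $Y=(|\nabla|v,-i\partial_tv)$. Then
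\be
\partial_tY=i\Op(\mathsf M)|\nabla|Y-i\big(0,\ \mathcal P_2^{-1}(\mathsf h+\mu v)\big).
\ee
With $\Sigma=\frac12(\Op(S)+\Op(S)^*)$, define $Q[v]=\langle Y,\Sigma Y\rangle+\langle v,\mu v\rangle$. The operator $\Sigma$ is close in norm to a uniformly positive Fourier multiplier. This gives the equivalence claimed in (ii).

We now differentiate $Q$. The operator $\partial_t\Sigma$ is $\Oo(\varepsilon)$. Since $S\mathsf M$ is Hermitian, $\Sigma\Op(\mathsf M)|\nabla|$ is symmetric up to a bounded operator of norm $\Oo(\varepsilon)$. In the vacuum the scalar block has $S=1$ and $\mathcal P_2=-1$. The term $\mu v$ therefore contributes $-2\langle\partial_tv,\mu v\rangle+\Oo(\varepsilon)\|Y\|\|\mu v\|$. Its first part cancels the derivative of $\langle v,\mu v\rangle$, and $\|\mu v\|^2\le CQ$ because $\mu\ge0$. The term $\mathsf h$ contributes at most $CQ^{1/2}\|\mathsf h\|$. This proves Eq.~\eqref{eq:energy}.

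\subsection{The interior stays flat}

For $u>0$ we have $\bar\psi=\mathcal F=0$, so Eq.~\eqref{eq:reduced} is translation invariant there. Each $v=\partial_aw$ then solves a homogeneous linear system with smooth coefficients, whose principal symbol is $\mathcal P$ evaluated on the $2$-jet of $w$.

Suppose that the support of $w$ meets $\{u>0,\ t>t_*\}$. Choose a point $o$ of this region in the timelike past of a point of the support. The part of the support in the Minkowskian causal future of $o$ is compact, since $w=0$ for $t\ge T$, and it lies in $u>0$. The Minkowskian proper time $\varsigma$ from $o$ attains a positive maximum on this set, at a point $o'$. Then $w$ vanishes to the future of the hyperboloid through $o'$. In particular its $2$-jet vanishes at $o'$.

Use coordinates $\vec x\,'=\vec x-\vec x(o')$ and $t'=\varsigma-\varsigma(o')-|\vec x\,'|^2$, as in Holmgren's argument. Near $o'$ the support of $v$ lies in $t'\le-|\vec x\,'|^2$. On the slab $-\delta^2\le t'\le0$ this piece of $v$ is supported in $|\vec x\,'|\le\delta$, and we extend it by zero.

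For small $\delta$, the jet of $w$ and the Jacobian of the new coordinates are close to their values at $o'$, where $\dd t'$ is timelike. We extend both smoothly to the slab, keeping them close to those values. App.~\ref{app:sym} supplies a symmetrizer. The positivity of $\Sigma$ needs closeness only in the supremum norm, so the computation of App.~\ref{app:energy} applies, with $\mu=0$ and all lower-order terms placed in $\mathsf h$. It gives
\be
\Big|\frac{\dd}{\dd t'}\big(Q[v]+\|v\|^2\big)\Big|\le C\big(Q[v]+\|v\|^2\big).
\ee
The data vanish at $t'=0$, so $v=0$ on the slab. Thus $w$ is constant near $o'$, and hence zero there. This contradicts the choice of $o'$ in the support and proves (iii).

\end{document}
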